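# Hashin–Shtrikman bounds and low-density asymptotics for power-law composites

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove explicit upper and lower bounds on the effective conductivity of planar isotropic composites of two power-law phases, for every exponent $1<p<\infty$. Each bound is a convex minimization in one real variable and reduces to the Hashin–Shtrikman bound at $p=2$. For $p\ne2$, one of them strictly improves the Talbot–Willis–Ponte Castañeda bound at every volume fraction and contrast. The other covers the side on which that method gives no bound. Both are optimal to first order in $p-2$.

For porous media we solve the low-density optimization problem. The largest isotropic conductivity at solid fraction $f$ is asymptotic to $\kappa_{d,p}f$ in every dimension $d\ge2$, with an explicit constant. In the plane we also determine the coefficient of $f^2$. The exact optimum at a fixed volume fraction and a fixed $p\neq2$ remains open.

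## 1. Introduction

The Hashin–Shtrikman (HS) bounds [1] give the exact range of conductivities of isotropic mixtures of two linear materials. Many materials instead obey a power law, with energy density $k|\nabla u|^p$. This model describes nonlinear conduction and antiplane creep, and it leads to perfect plasticity as $p\to1$. Finding the counterpart of the HS bounds for these materials has been a central problem of nonlinear homogenization since the work of Talbot and Willis [2].

The standard approach compares the composite with a linear one [2, 3], and it has two limitations. First, it gives an upper bound only for $p<2$ and a lower bound only for $p>2$. Second, it sees only the mean square of the field in each phase. This loses information even in simple limits. A thin wall, for instance, carries a strong or a weak field according to the direction of the load.

We address both limitations by averaging the energy over all loading directions before estimating it. In the plane this yields bounds on both sides for all $p$ (Theorems 1 and 2). We then prove that they are optimal to first order in $p-2$ (Theorem 3) and, for porous media, to second order in the solid fraction (Theorem 4). A separate argument gives the optimal low-density constant in every dimension (Theorem 5).

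Section 2 discusses earlier work and Section 3 sets up the model. Section 4 presents the bounds, whose proof occupies Appendices A and B. Section 5 establishes their asymptotic optimality, using the laminates of Appendix C. Section 6 concludes.

## 2. Related work

### 2.1 Bounds for nonlinear composites

The method of Talbot and Willis [2] and the variational principle of Ponte Castañeda [3] lead to what is usually called the variational bound. Bounds on the opposite side were obtained in [4] under additional assumptions on the constituents or the geometry.

The translation method of Lurie–Cherkaev and Murat–Tartar (see [5]) adds a null Lagrangian, such as a determinant, to the energy. Kohn and Little [6] applied it to plastic polycrystals. The work closest to ours is by Peigney and Peigney [7]; see also [8]. They improved the variational bound for planar isotropic composites through an extended problem of dimension six, with numerical results for power laws. We have not compared their values with ours at intermediate parameters. To our knowledge, no earlier bound has been shown to be optimal in the limits of Theorems 3 and 4.

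Our proof uses the determinant translation and Nesi's idea [9] of restricting it to fields with nonnegative Jacobian. The sign of the Jacobian comes from a theorem of Alessandrini and Nesi [10]. The new steps are the application to the direction-averaged energy and the exact solution of the resulting nonconvex pointwise problem.

### 2.2 Laminates and assemblages

DeBotton and Hariton [11] observed that nonlinear laminates of high rank become nearly isotropic. Idiart [12] described their infinite-rank limit by a differential equation, which was applied to conductors in [13]. These laminates are our competitors. Furer, Idiart and Ponte Castañeda [14] computed their conductivity, and that of coated cylinders, to first order in $p-2$. Theorem 3 shows that no isotropic geometry beats the laminates at that order.

### 2.3 Low-density limits

Gennaioli and Rindler [15] proved Bouchitté's vanishing mass conjecture, which describes constrained fields concentrating on small sets. The limit in Theorem 5 is an instance of the same phenomenon. To obtain an explicit estimate at positive density, we use as trial fields the contractions from Gáspár's solution of Laczkovich's problem [16]. Theorems 1–4 do not depend on either work.

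## 3. Power-law composites

Let $Y=\mathbb R^d/\mathbb Z^d$, $1<p<\infty$ and $q=p/(p-1)$. A microstructure is a measurable function $k$ on $Y$ taking values $k_1>k_2>0$ on sets of measure $f_1,f_2\in(0,1)$, where $f_1+f_2=1$. Its effective energy is

$$W(\xi)=\min_{\phi\in W^{1,p}(Y)}\int_Y k\,|\xi+\nabla\phi|^p. \tag{1}$$

A *composite* is a locally uniform limit of such energies whose volume fractions converge to $f_1,f_2$. This class is closed under lamination, by reiterated homogenization [17].

For *porous* composites we take $k_1=1$, let $k_2\to0$ along the sequence, and write $f=f_1$. This includes (1) with $k_2=0$, with the minimum read as an infimum.

A composite is *isotropic* with conductivity $c$ if $W(\xi)=c|\xi|^p$. We denote by $c^+$ and $c^-$ the supremum and infimum of $c$ for given phases and volume fractions. Brackets $\langle\cdot\rangle$ denote the average over the unit sphere or over an angle.

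The bounds are expressed through

$$\Psi(u,v)=\frac1p\big\langle|u+ve^{i\theta}|^p\big\rangle,\qquad (u,v)\in\mathbb R^2 .$$

For $|v|<u$, Parseval's identity gives

$$p\Psi(u,v)=u^p\sum_{j\ge0}\binom{p/2}{j}^2\Big(\frac vu\Big)^{2j}. \tag{2}$$

## 4. Bounds in the plane

In this section $d=2$.

### 4.1 Upper bound

Define

$$H_p(k_1,k_2;f_1)=\min_{t\in\mathbb R}\Big\{f_1k_1\big\langle|1-f_2t+\sqrt{f_2}\,t\,e^{i\theta}|^p\big\rangle+f_2k_2\,|1+f_1t|^p\Big\}. \tag{3}$$

Our main result is the following.

**Theorem 1.** *Every planar composite, porous or not, satisfies $\langle W\rangle\le H_p(k_1,k_2;f_1)$. In particular $c^+\le H_p(k_1,k_2;f_1)$.*

The proof is given in Appendix B.

### 4.2 Lower bound

**Theorem 2.** *If $k_2>0$, then*

$$c^-\ge L_p:=H_q\big(k_2^{1-q},k_1^{1-q};f_2\big)^{1-p}.$$

*Proof.* By convex duality, the conjugate of $W/p$ at $\bar j$ is the minimum of $\frac1q\int k^{1-q}|j|^q$ over periodic divergence-free fields $j$ with mean $\bar j$. Rotation by a right angle turns these fields into gradients.

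Hence an isotropic composite with data $(p,k_i,c)$ corresponds to one with data $(q,k_i^{1-q},c^{1-q})$, and conversely. Phase 2 is the better conductor in the second problem, and Theorem 1 applies to it. ∎

### 4.3 Relation to the classical bounds

For $p=2$, formula (3) becomes the HS upper bound

$$H_2=f_1k_1+f_2k_2-\frac{f_1f_2(k_1-k_2)^2}{k_1+f_2k_1+f_1k_2}.$$

For any $p$, the choice $t=0$ gives the arithmetic mean $f_1k_1+f_2k_2$. The derivative in $t$ at that point is $-pf_1f_2(k_1-k_2)<0$, so $H_p$ is strictly smaller. For example, take a porous medium with $p=4$ and $f=1/2$. The choice $t=1/2$ gives $c\le157/512<0.307$, while the arithmetic mean is $0.5$.

For $p<2$, the variational bound [2, 3] is

$$V_p=\inf_{a_1,a_2>0}\Big\{\mathrm{HS}^+(\sigma_1,\sigma_2)+\big(1-\tfrac p2\big)\sum_if_ik_ia_i^p\Big\},\qquad \sigma_i=\tfrac p2k_ia_i^{p-2},$$

where $\mathrm{HS}^+$ is the linear upper bound.

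**Proposition 1.** *If $1<p<2$, then $H_p<V_p$.*

*Proof.* The right side of (3), with exponent 2 and coefficients $\sigma_i$, is one of the two linear HS bounds. It is therefore at most $\mathrm{HS}^+$. Minimizing over $a_1,a_2$ first gives

$$V_p\ge\min_t\Big\{f_1k_1\big((1-f_2t)^2+f_2t^2\big)^{p/2}+f_2k_2|1+f_1t|^p\Big\}.$$

This convex function is decreasing at $t=0$ and increasing at $t=1/f_2$, so its minimizer lies strictly between them. There $|1-f_2t+\sqrt{f_2}\,te^{i\theta}|$ is not constant in $\theta$. Jensen's inequality shows that the expression in (3) is strictly smaller. ∎

By duality, $L_p$ strictly improves the variational lower bound for $p>2$.

## 5. Asymptotic optimality

### 5.1 Isotropic laminates

Fix a unit vector $e\in\mathbb R^d$ and set

$$R(c)=\Big\langle\min_{a\in\mathbb R}\big\{k_1|e-an|^p+p\,c\,a\,(n\cdot e)\big\}\Big\rangle,$$

where the average is over unit vectors $n$. The minimizer is unique and depends continuously on the parameters, so $R$ is $C^1$ in $(c,p,k_1)$. Moreover $R$ is concave in $c$, with $R(0)>0$ and $R(k_1)=k_1$. The solution of

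$$c'(T)=R(c)-c,\qquad c(0)=k_2, \tag{4}$$

therefore stays in $[k_2,k_1]$. Let $c_L$ be its value at $T=-\log f_2$.

**Proposition 2** ([12, 13]). *There is an isotropic composite with conductivity $c_L$. Thus $c_L\le c^+$.*

A proof is included in Appendix C.

### 5.2 Weak nonlinearity

**Theorem 3.** *Let $d=2$, and fix $k_1,k_2,f_1$. As $p\to2$,*

$$c^+=H_p+o(|p-2|),$$

*and, if $k_2>0$, also $c^-=L_p+o(|p-2|)$. In particular,*

$$\frac{\partial c^+}{\partial p}\Big|_{p=2}=f_1k_1\big[(u_1^2+v_1^2)\log u_1+v_1^2\big]+f_2k_2\,u_2^2\log u_2,$$

*where $u_1=1-f_2t$, $v_1=\sqrt{f_2}\,t$, $u_2=1+f_1t$ and $t=(k_1-k_2)/(k_1+f_2k_1+f_1k_2)$.*

*Proof.* At $p=2$, equation (4) reads $c'=(k_1^2-c^2)/(2k_1)$. Hence

$$\frac{k_1-c_L}{k_1+c_L}=f_2\,\frac{k_1-k_2}{k_1+k_2},$$

which says that $c_L=H_2$.

Both $c_L$ and $H_p$ are $C^1$ in $(p,k_1,k_2)$, the latter because the minimizer in (3) is unique. By Theorem 1 and Proposition 2, $c_L\le c^+\le H_p$. The nonnegative function $H_p-c_L$ vanishes when $p=2$, so its gradient vanishes there too.

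This proves the statement for $c^+$. The duality in the proof of Theorem 2 gives the statement for $c^-$. The derivative follows by differentiating (3) in $p$ at the minimizing $t$ and using (2). ∎

### 5.3 Low density in the plane

Define

$$\kappa_{d,p}=\big\langle(1-(n\cdot e)^2)^{p/2}\big\rangle=\frac{\Gamma(\frac d2)\,\Gamma(\frac{d-1+p}2)}{\Gamma(\frac{d-1}2)\,\Gamma(\frac{d+p}2)},\qquad \gamma=\min(2,q)>1 .$$

**Theorem 4.** *For planar porous composites,*

$$c^+\le\kappa_{2,p}\,f\,\Big(\frac{2}{1+\sqrt{1-f}}\Big)^p,$$

*and, as $f\to0$,*

$$c^+=\kappa_{2,p}\Big(f+\frac p4f^2\Big)+O(f^{1+\gamma}).$$

*Proof.* Take $t=1/(f_2+\sqrt{f_2})$ in (3). Since $\langle|1+e^{i\theta}|^p\rangle=2^p\kappa_{2,p}$, this gives the inequality. Its right side has the stated expansion.

For the matching laminate we work in any dimension. In the definition of $R$, put $a=n\cdot e+b$ and $S^2=1-(n\cdot e)^2$. Then

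$$R(c)=\frac{pc}d+\Big\langle\min_b\big\{(S^2+b^2)^{p/2}+p\,c\,b\,(n\cdot e)\big\}\Big\rangle .$$

The increment $(S^2+b^2)^{p/2}-|S|^p$ is at least $|b|^p$ if $p\ge2$, and at least $(1+b^2)^{p/2}-1$ if $p<2$. Therefore $R(c)=\kappa_{d,p}+pc/d+O(c^\gamma)$. Integrating (4) from $c(0)=0$ up to $T=f+f^2/2+O(f^3)$ yields

$$c_L=\kappa_{d,p}\Big(f+\frac p{2d}f^2\Big)+O(f^{1+\gamma}). \tag{5}$$

For $d=2$ this matches the upper bound. ∎

### 5.4 Low density in every dimension

**Theorem 5.** *For porous composites in dimension $d\ge2$,*

$$c^+\le\frac{\kappa_{d,p}\,f}{(1-f^{1/d})^p},\qquad \lim_{f\to0}\frac{c^+}{f}=\kappa_{d,p}.$$

*Proof.* Let $B$ be the unit ball. We use the following result of Gáspár [16, Lemma 2.5 and Proposition 3.1]. For every compact $C\subset\mathbb R^d$ and $\delta>0$, there is a polyhedral convex function $g$ with

$$\operatorname{Lip}g\le(|C|/|B|)^{1/d}+\delta$$

whose proximal map $P$ sends $C$ into the nondifferentiability set of $g$. Thus $P$ is 1-Lipschitz, $|P(z)-z|\le\operatorname{Lip}g$, and $P(C)$ is a null set. By the area formula, $\det DP=0$ almost everywhere on $C$.

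Consider a microstructure with $k_1=1$ and $k_2>0$, and let $c_0=\min_{|\xi|=1}W(\xi)$. Choose compact sets $C_j\subset\{z\in B:k(jz)=1\}$ which fill these sets up to measure $1/j$. Then $|C_j|\to f|B|$. Let $P_j$ be the corresponding maps for $\delta=1/j$. Along a subsequence they converge uniformly on $\overline B$ to a map $P$ with $|P(z)-z|\le f^{1/d}$.

A singular matrix $A$ of norm at most one satisfies $|A\xi|\le|\xi-(\xi\cdot n)n|$ for a unit vector $n$ in its kernel. Hence $\langle|DP_j^{\top}\xi|^p\rangle$ is at most $\kappa_{d,p}$ almost everywhere on $C_j$, and at most one elsewhere.

Apply the lower semicontinuity inequality of periodic homogenization [17] to $\xi\cdot P_j$, and average over $\xi$. Fatou's lemma gives

$$\frac{c_0}{|B|}\int_B\langle|DP^\top\xi|^p\rangle\le\kappa_{d,p}f+k_2 .$$

On the other hand,

$$\frac1{|B|}\int_B\langle|DP^\top\xi|\rangle\ge\frac1{d|B|}\int_B\operatorname{div}P=\frac1{d|B|}\int_{\partial B}P\cdot z\ge1-f^{1/d}.$$

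Jensen's inequality gives $c_0(1-f^{1/d})^p\le\kappa_{d,p}f+k_2$. Passing to an isotropic porous limit proves the bound. The limit then follows from (5). ∎

**Remark 1.** For $p<2$, the variational bound gives the larger constant $((d-1)/d)^{p/2}$. For $p>2$, the arithmetic mean gives the constant $1$. In three dimensions with $p=4$, for example, the optimal constant is $8/15$.

## 6. Conclusion

Formula (3) and its dual extend both planar HS bounds to every power law. They determine the extreme isotropic conductivities to first order in the nonlinearity, at every volume fraction and contrast. For porous media, we have found the optimal low-density conductivity to two terms in the plane and to leading order in every dimension.

We do not claim that (3) is attained at a fixed volume fraction when $p\ne2$. There our results give only $c_L\le c^+\le H_p$. Closing this gap is a natural next question, as is deciding whether the second term of (5) is optimal for $d\ge3$.

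## Appendix A. Auxiliary lemmas

Throughout this appendix $m:=p-2\ne0$.

The function $\Psi$ is $C^1$, strictly convex, $p$-homogeneous, even in each variable and symmetric in $(u,v)$. Its conjugate $\Psi^*$ is therefore $C^1$ and $q$-homogeneous, with $\nabla\Psi^*=(\nabla\Psi)^{-1}$. By symmetry and strict monotonicity, $\nabla\Psi$ preserves the interior and each edge of the wedge

$$\mathcal W=\{(u,v):0\le v\le u\}.$$

For $0\le\rho\le1$, write $\tau=\rho^2$ and define $w(\tau)$ and $b(\tau)$ by

$$\Psi_v(1,\rho)=\rho\,w,\qquad \Psi_u(1,\rho)=\frac{b\,w}{p}.$$

These functions are positive and continuous on $[0,1]$, with $w(0)=p/2$, $b(0)=2$ and $b(1)=p$. Set

$$\Theta(\tau)=\frac{(1+b/p)^{m}}{w}.$$

**Lemma 1.** *The function $\Theta$ is strictly increasing on $[0,1]$, and $b\le2+p\rho$.*

*Proof.* Primes denote derivatives in $\tau$. By (2), $w=\frac p2(1+\frac{m^2}8\tau+\cdots)$ is a power series with nonnegative coefficients. Hence $\zeta:=2\tau w'/w$ is positive and nondecreasing on $(0,1)$, and $\zeta=\frac{m^2}4\tau+O(\tau^2)$.

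Let $g(\tau)=\Psi(1,\rho)$ and $\vartheta=\tau\,d/d\tau$. The recurrence for binomial coefficients gives $\vartheta^2g=\tau(\frac p2-\vartheta)^2g$. Since $\vartheta g=\tau w/2$, this becomes

$$p^2g=w\big[(1-\tau)(2+\zeta)+2p\tau\big]. \tag{A.1}$$

Euler's identity gives $\Psi_u(1,\rho)=pg-\tau w$, so

$$b=2+m\tau+(1-\tau)\zeta. \tag{A.2}$$

Applying $\vartheta$ to (A.1) gives the Riccati equation

$$2\tau(1-\tau)\zeta'=m^2\tau-2(1+m\tau)\zeta-(1-\tau)\zeta^2. \tag{A.3}$$

From (A.2), (A.3) and $\zeta'\ge0$ we obtain

$$(b-1)^2\le(1+m\tau)^2+m^2\tau(1-\tau)=1+pm\tau\le(1+p\rho)^2 .$$

This proves the bound on $b$.

The same two identities give

$$2(p+b)\,\tau\,(\log\Theta)'=(1-\tau)Z,\qquad Z:=2p\tau\zeta'+\zeta(\zeta-m).$$

It remains to show that $Z>0$ on $(0,1)$. This is clear if $m<0$, so let $m>0$. Near zero, $Z=\frac{(p+2)m^2}4\tau+O(\tau^2)>0$. Eliminating $\zeta'$ by (A.3) gives

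$$(1-\tau)Z=\tau(m-\zeta)\big(pm-(p-1)\zeta\big)-\zeta\big((p-1)\zeta+3p-2\big). \tag{A.4}$$

Suppose that $Z$ has a first zero $\tau_0\in(0,1)$. At that point

$$\frac{\tau\zeta'}\zeta=\frac{m-\zeta}{2p}.$$

Thus $\zeta\le m$, and (A.4) excludes equality. By (A.4), the ratio

$$Q=\frac{\zeta\,((p-1)\zeta+3p-2)}{\tau(m-\zeta)(pm-(p-1)\zeta)}$$

equals one at $\tau_0$ and is less than one immediately to its left. So $Q'(\tau_0)\ge0$. However, at $\tau_0$,

$$\begin{aligned}
\frac{\tau Q'}Q&=\frac{m-\zeta}{2p}\Big[1+\frac{(p-1)\zeta}{(p-1)\zeta+3p-2}+\frac\zeta{m-\zeta}+\frac{(p-1)\zeta}{pm-(p-1)\zeta}\Big]-1\\
&<\frac{m-\zeta}{2p}\Big[2+\frac{2\zeta}{m-\zeta}\Big]-1=\frac mp-1<0 .
\end{aligned}$$

This is a contradiction. ∎

The next lemma identifies the global minimum of the translated energy, which need not be convex.

**Lemma 2.** *For $k,\lambda,s>0$, let*

$$\mathcal L(x,y)=k^{1-q}\Psi^*(x,y)+\frac\lambda2(x^2-y^2)-sx .$$

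*Suppose that $(x_0,y_0)=k\nabla\Psi(u_0,v_0)$, with $u_0>0$ and $u_0+\lambda x_0=s$, and that either*

*(a) $0<v_0<u_0$ and $v_0=\lambda y_0$, or*

*(b) $v_0=0$ and $\lambda x_0\le2u_0/p$.*

*Then $(x_0,y_0)$ minimizes $\mathcal L$ on $\mathcal W$.*

*Proof.* The function $\mathcal L$ is coercive on $\mathcal W$, so it has a minimizer $(x,y)=k\nabla\Psi(u,v)$. Its gradient is

$$\nabla\mathcal L=(u+\lambda x-s,\;v-\lambda y).$$

The minimizer is not the origin, since $s>0$. Put $\tau=v^2/u^2$, $X=\lambda ku^m$ and $\Lambda=\lambda ks^m$. Then

$$\lambda x=uXwb/p,\qquad \lambda y=vXw,\qquad \Lambda=X(s/u)^m .$$

There are three cases.

- **The minimizer is interior.** Then $Xw=1$ and $s=u(1+b/p)$. Hence $\Lambda=\Theta(\tau)\in(\Theta(0),\Theta(1))$. By Lemma 1 this determines $\tau$, and then $u$.

- **The minimizer lies on $y=0$.** Then $s=u(1+X)=u+\lambda ku^{p-1}$, which determines $u$. If $X>2/p$, then $\partial_y\mathcal L=v(1-Xw)<0$ at nearby interior points, contradicting minimality. So $X\le2/p$. Since $X(1+X)^m$ is increasing in $X$, we get $\Lambda=X(1+X)^m\le\Theta(0)$.

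- **The minimizer lies on $y=x$.** Then $u=v$, and stationarity along the edge gives $s=2u$. Minimality requires $\partial_y\mathcal L\le0$, that is, $Xw(1)\ge1$. Hence $\Lambda=2^mX\ge\Theta(1)$.

The three ranges of $\Lambda$ are disjoint, so $\Lambda$ determines which case occurs. Under (a), the point $(x_0,y_0)$ satisfies the relations of the first case. Under (b), it satisfies those of the second. In each of these cases the relations have only one solution. ∎

## Appendix B. Proof of the upper bound

For each fixed $t$, the expression in (3) is continuous in all parameters. It therefore suffices to treat a single microstructure with $k_2>0$.

We may also assume $p\ne2$. Indeed, with subscripts indicating the exponent, Hölder's inequality gives $W_2\le(\int k)^{1-2/p}W_p^{2/p}$ for $p>2$, and we can let $p\downarrow2$.

Write $H=H_p(k_1,k_2;f_1)$. Let $G_i=k_i^{1-q}\Psi^*$ be the conjugate of $k_i\Psi$. Inside integrals, $i$ denotes the phase at the point of integration. The proof has four steps.

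**Step i.** *There are $\lambda,s>0$ such that every square-integrable $(x,y):Y\to\mathcal W$ satisfies*

$$\int_Y\Big[G_i(x,y)+\frac\lambda2(x^2-y^2)-sx\Big]\ge\frac Hq+\frac\lambda2H^2-sH. \tag{B.1}$$

*Proof.* Put

$$(u_1,v_1)=(1-f_2t,\sqrt{f_2}\,t),\qquad (u_2,v_2)=(1+f_1t,0),\qquad (x_i,y_i)=k_i\nabla\Psi(u_i,v_i).$$

The derivative of the expression in (3) is $pf_1\big(\sqrt{f_2}\,y_1-f_2(x_1-x_2)\big)$. It is negative at $t=0$. It is positive when $u_1=v_1$, because then $x_1=y_1$. At the minimizing $t$, which we now fix, we therefore have

$$0<v_1<u_1,\qquad y_1=\sqrt{f_2}\,(x_1-x_2)>0 .$$

Euler's identity and this relation give

$$H=\sum_if_i(u_ix_i+v_iy_i)=\sum_if_ix_i,\qquad \sum_if_i(x_i^2-y_i^2)=H^2,\qquad \sum_if_iG_i(x_i,y_i)=\frac Hq. \tag{B.2}$$

Set $\lambda=v_1/y_1=t/(x_1-x_2)$. Since $u_2-u_1=t$, we may define

$$s=u_1+\lambda x_1=u_2+\lambda x_2 .$$

Phase 1 satisfies condition (a) of Lemma 2.

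For phase 2, let $\rho=v_1/u_1$ and $r=y_1/x_1=p\rho/b(\rho^2)$. Then $x_2=x_1-y_1/\sqrt{f_2}\le(1-r)x_1$. The inequality

$$1+\frac r\rho\ge(1-r)\Big(1+\frac p2\Big)$$

is equivalent to $b\le2+(p+2)\rho$, so it holds by Lemma 1. Consequently

$$\frac{u_2}\lambda+x_2=\frac s\lambda=x_1\Big(1+\frac r\rho\Big)\ge x_2\Big(1+\frac p2\Big),$$

which is condition (b).

In phase $i$, the integrand of (B.1) is thus smallest at $(x_i,y_i)$. Summing these minima with (B.2) proves (B.1). ∎

**Step ii.** *A regularized form of the direction-averaged problem has a minimizer with positive Jacobian.*

*Proof.* Identify a real $2\times2$ matrix $E$ with the map $z\mapsto\alpha z+\beta\bar z$, and put $(u,v)=(|\alpha|,|\beta|)$. Then

$$\langle|E\xi|^p\rangle=p\Psi(u,v),\qquad \det E=u^2-v^2 .$$

We use the inner product $E\cdot J=\frac12\operatorname{tr}(E^\top J)$, which is the Euclidean one in $(\alpha,\beta)$. Call a matrix field *admissible* if its columns are $e_l+\nabla\phi_l$ with $\phi_l$ periodic, $l=1,2$.

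For $0<\varepsilon<1$, define

$$M_i^\varepsilon(z)=\min_{z'\in\mathbb R^2}\Big\{k_i\Psi(z')+\frac{|z-z'|^2}{2\varepsilon}\Big\},\qquad \Psi_i^\varepsilon(z)=M_i^\varepsilon(z)+\frac\varepsilon2|z|^2 .$$

Both functions are convex and have the symmetries of $\Psi$. The gradient of $\Psi_i^\varepsilon$ is strongly monotone with constant $\varepsilon$ and Lipschitz with constant $\varepsilon+1/\varepsilon$.

It follows that $E\mapsto\Psi_i^\varepsilon(|\alpha|,|\beta|)$ is $C^1$, strongly convex and of quadratic growth. Let $E$ minimize its integral among admissible $L^2$ fields, and call the minimum $e_\varepsilon$. The gradient $J$ of the integrand at $E$ has divergence-free columns.

Put $(x,y)=\nabla\Psi_i^\varepsilon(u,v)$. For suitable rotations $O_1,O_2$,

$$E=O_1\operatorname{diag}(u+v,u-v)\,O_2,\qquad J=O_1\operatorname{diag}(x+y,x-y)\,O_2 .$$

Compare the gradient at $(u,v)$ with the gradients at the reflected points $(-v,-u)$ and $(v,u)$. This shows that $x\pm y=\sigma_\pm(u\pm v)$ with $\sigma_\pm\in[\varepsilon,\varepsilon+1/\varepsilon]$. Hence $J=\sigma E$, where $\sigma=O_1\operatorname{diag}(\sigma_+,\sigma_-)O_1^\top$ can be chosen measurable.

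We now use the theorem of Alessandrini and Nesi [10]: if $\sigma$ is a measurable, periodic, symmetric, bounded and uniformly elliptic matrix field in the plane, and $E$ is an admissible $L^2$ field with $\operatorname{div}(\sigma E)=0$ columnwise, then $\det E>0$ almost everywhere. In particular, $(u,v)\in\mathcal W$ almost everywhere. ∎

**Step iii.** *We have $e_\varepsilon\le H/p+O(\sqrt\varepsilon)$.*

*Proof.* Let $\bar J=\int J$ and $a=\frac12\operatorname{tr}\bar J$. Since $J$ is divergence-free,

$$\bar J=\int E^\top J=\int E^\top\sigma E .$$

So $\bar J$ is symmetric and $a=\int E\cdot J>0$. The rotated columns of $J$ are gradients, which gives $\int\det J=\det\bar J$. Also $\frac12\operatorname{tr}J\le x$ pointwise. Thus

$$\int(x^2-y^2)=\det\bar J\le a^2,\qquad \int x\ge a .$$

Convexity, applied between $E$ and $2I$, gives $a\le\int\Psi_i^\varepsilon(2,0)$. Hence $a$ is bounded uniformly in $\varepsilon$. Moreover

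$$\frac\varepsilon2\int u^2\le e_\varepsilon\le\int\Psi_i^\varepsilon(1,0),$$

so $\varepsilon\int u=O(\sqrt\varepsilon)$.

Set $(\tilde x,\tilde y)=\nabla M_i^\varepsilon(u,v)=(x,y)-\varepsilon(u,v)$. By the symmetry and convexity of $M_i^\varepsilon$, this point lies in $\mathcal W$. Since $(u,v)\in\mathcal W$, we have $0\le\tilde x\pm\tilde y\le x\pm y$. Therefore

$$\int(\tilde x^2-\tilde y^2)\le a^2,\qquad \int\tilde x\ge a-\varepsilon\int u .$$

Apply (B.1) to $\frac Ha(\tilde x,\tilde y)$ and use the homogeneity of $G_i$. The result is

$$\int G_i(\tilde x,\tilde y)\ge\frac{a^qH^{1-q}}q-s\Big(\frac aH\Big)^{q-1}\varepsilon\int u=\frac{a^qH^{1-q}}q-O(\sqrt\varepsilon).$$

The conjugate of $M_i^\varepsilon$ is $G_i+\frac\varepsilon2|\cdot|^2$. Fenchel's equality then gives

$$\Psi_i^\varepsilon(u,v)\le ux+vy-G_i(\tilde x,\tilde y).$$

Since $\int(ux+vy)=\int E\cdot J=a$, we conclude that

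$$e_\varepsilon\le a-\frac{a^qH^{1-q}}q+O(\sqrt\varepsilon)\le\frac Hp+O(\sqrt\varepsilon).$$

The last step is Young's inequality. ∎

**Step iv.** *We have $\langle W\rangle\le H$.*

*Proof.* Denote the minimizer of Step ii by $E_\varepsilon$. The functions $M_i^\varepsilon$ increase to $k_i\Psi$ as $\varepsilon\downarrow0$, and each grows at infinity like $|z|^{\min(p,2)}$. The fields $E_\varepsilon$ are therefore bounded in $L^{\min(p,2)}$. A subsequence converges weakly to an admissible field $E_0$, with coordinates $(u_0,v_0)$.

For fixed $\delta>0$, weak lower semicontinuity and Step iii give $\int M_i^\delta(u_0,v_0)\le H/p$. Letting $\delta\downarrow0$, we find

$$\int_Yk\,\langle|E_0\xi|^p\rangle\le H .$$

In particular $E_0\in L^p$. For every $\xi$, the field $E_0\xi$ is then a competitor in (1). Averaging over $\xi$ proves Theorem 1. ∎

## Appendix C. Construction of the laminates

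We prove Proposition 2 for $k_2>0$. The porous case follows by letting $k_2\to0$.

Laminate a composite $W$ with a fraction $h$ of phase 1, in layers with normal $n$. The resulting energy is

$$S_{n,h}W(\xi)=\min_a\big\{(1-h)\,W(\xi+han)+hk_1|\xi-(1-h)an|^p\big\}.$$

This operation is monotone in $W$. It preserves convexity, $p$-homogeneity and the bounds $k_2|\xi|^p\le W\le k_1|\xi|^p$.

Suppose that such energies $W_h$ converge to $c|\cdot|^p$ as $h\to0$. Their subgradients then converge uniformly on compact sets, since the limit is $C^1$. The minimizing values of $a$ stay bounded, by convexity of $W_h$ and coercivity of the second term. Hence

$$\frac{S_{n,h}W_h(e)-W_h(e)}h\longrightarrow\Gamma_n(e,c):=\min_a\big\{k_1|e-an|^p+p\,c\,a\,(n\cdot e)\big\}-c,$$

uniformly for unit vectors $e$ and $c\in[k_2,k_1]$.

Given $\delta>0$, choose normals $n_1,\dots,n_N$ such that $\frac1N\sum_l\Gamma_{n_l}(e,c)$ is within $\delta$ of $R(c)-c$ for all such $e$ and $c$. For small $h$, one cycle of laminations in these $N$ directions takes $c|\cdot|^p$ to an energy whose values on the unit sphere are within $2\delta Nh$ of

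$$c+Nh\,(R(c)-c).$$

Start from pure phase 2 and perform $\lfloor T/(Nh)\rfloor$ cycles, where $T=-\log f_2$. By monotonicity, the maximum and the minimum of the energy on the unit sphere satisfy the upper and lower Euler inequalities for (4), with error $2\delta$ per unit time. The discrete Gronwall inequality places both within $O(\delta)+o(1)$ of $c_L$ as $h\to0$.

The fraction of phase 2 tends to $e^{-T}=f_2$. Letting $h\to0$ and then $\delta\to0$ gives the required isotropic composite. ∎
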